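\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\QED}{\hfill$\blacksquare$}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{\Large\bf On the absence of eigenvalues in highly negative
molecular ions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the point spectrum, embedded eigenvalues included, of a
molecule with $N$ electrons and total nuclear charge $Z$. If the
nuclei are clamped at arbitrary positions, we show that it is empty
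for large $N$. If they are quantum particles, we prove that the
Hamiltonian of the relative motion has no eigenvalue for $N>CZ$. The
constant depends on the kinds of nuclei present but not on their
number. This extends to molecules, and to finite nuclear masses, a
theorem of Lenzmann and Lewin on a single fixed nucleus.
\end{abstract}


\section{Introduction}

Atoms and molecules can carry only a modest negative charge, and much
effort has gone into deriving this fact from the Schr\"odinger
equation. Zhislin \cite{Zh} showed that a nucleus of charge $Z$ binds
$N$ electrons if $N<Z+1$. Ruskai \cite{Ru} and Sigal \cite{Si} proved
that the discrete spectrum disappears for large $N$, and Lieb
\cite{Li} found that binding by $M$ clamped nuclei of total charge
$Z$ requires $N<2Z+M$. Later developments are reviewed in
Ref.~\cite{Na}; a recent preprint \cite{OA} obtains the conjectured
bound $N\le Z+CM$.

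All these results concern the bottom of the spectrum. A Coulomb
system, however, may also have square integrable states embedded in
the continuum, a known example being the state of unnatural parity of
the ion H$^-$ \cite{Dr}. Such a state keeps its electrons forever,
and no comparison of ground state energies can exclude it. Lenzmann
and Lewin \cite{LL} were the first to bound the number of electrons
in an arbitrary eigenstate. Using the virial identity with the weight
$\sum_j|x_j|^3$, they proved that an atom with a fixed nucleus has no
eigenvalue at all if $N\ge4Z+1$.

Their argument relies on the presence of a single immobile center.
The gradient of the weight must vanish at the nucleus to compensate
the singular attraction, and a convex function with several critical
points is constant on their convex hull. If the nuclei move, the
compensation is needed at every possible electron--nucleus collision,
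and the system may be spread over many length scales. We are not
aware of any bound covering embedded eigenvalues for two or more
clamped nuclei, or for nuclei of finite mass. The results on moving
nuclei in Refs.~\cite{Li,Ru2} again refer to the ground state.

Our purpose is to supply such bounds. The next section contains the
virial inequality and an estimate showing that many electrons cannot
gather in a small ball. In Section~3 we combine the two to treat
clamped nuclei, with a bound which depends on the size of the
molecule.

Section~4 is devoted to the main result, which concerns the full
Coulomb Hamiltonian with any number of moving nuclei of arbitrary
masses. We need a convex weight whose gradient moves nearby particles
together. Such weights were introduced into scattering theory by Graf
\cite{Gr} and Yafaev \cite{Ya}, where the particle number is fixed,
whereas for us the dependence on it is the whole issue. We obtain a
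suitable weight from a variant of the sum--of--norms clustering used
in data analysis \cite{Pe,Ho,LOL}. The outcome is a bound on $N$
which is linear in the nuclear charge. The last section lists some
questions which we leave open.


\section{Preliminaries}

We consider $n=N+M$ particles in $\R^3$ with positions $x_i$, masses
$m_i$ and charges $q_i$. The first $N$ of them are electrons, that
is, fermions of spin $\frac12$ with $m_i=1$ and $q_i=-1$. The other
$M\ge1$ are nuclei, with arbitrary positive masses and charges and
any statistics. We denote by $Z$ the sum of the nuclear charges and
by $z$ the largest of them, and assume $z\ge1$. The letters $C,c$
stand for positive universal constants which may change from line to
line. With $d_{ij}:=|x_i-x_j|$ the Hamiltonian is
\begin{equation}\label{H}
H=T+V,\qquad T=-\tfrac12\Delta,\qquad
V=\sum_{i<j}\frac{q_iq_j}{d_{ij}}\,,
\end{equation}
where $\Delta$ is the Laplacian of a Euclidean configuration space
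$\XX$. There are two cases:
\begin{description}
\item{\em (C)} {\em Clamped nuclei.} The nuclear positions are
distinct fixed points and $\XX=\R^{3N}$. The repulsion of the nuclei
is a constant which we call $U$.
\item{\em (M)} {\em Moving nuclei.} We equip $\R^{3n}$ with the
scalar product $(x,y)=\sum_im_i\,x_i\cdot y_i$ and its norm
$\|\cdot\|$, and remove the center of mass by setting
$\XX=\{x:\sum_im_ix_i=0\}$.
\end{description}
In both cases $H$ is self--adjoint on the spin--valued functions of
class $H^2(\XX)$ which are antisymmetric in the electrons. Gradients
and Hessians refer to the scalar product just specified, except that
$\nabla_i$ is the ordinary gradient in $x_i$. The expectation in a
normalized state $\Psi$ is written as $\av{\cdot}$.

\begin{lemma}\label{virial}
Let $\Psi$ be a normalized eigenfunction of $H$. Then
$2\av{T}=\av{(x,\nabla V)}$. If $G$ is a smooth convex function on
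$\XX$ such that $\nabla G-x$ and all its derivatives are bounded,
then
\begin{equation}\label{vir}
-\av{(\nabla G,\nabla V)}\le\tfrac14\sup\Delta^2G\,.
\end{equation}
\end{lemma}
{\em Proof:} Let $Y$ be a smooth vector field of compact support. We
test the eigenvalue equation with
$(Y,\nabla\Psi)+\frac12(\dv Y)\Psi\in H^1$, take the real part and
integrate by parts. This gives
$$
\mathrm{Re}\int(\nabla\overline\Psi,DY\,\nabla\Psi)
-\tfrac14\av{\Delta\dv Y}-\av{(Y,\nabla V)}=0\,.
$$
The functions $V$, $\|\nabla V\|$ and $(x,\nabla V)$ are bounded in
modulus by a multiple of $\sum_{i<j}(d_{ij}^{-1}+d_{ij}^{-2})$, which
has a finite expectation by Hardy's inequality. Using a cutoff
$\chi(x/R)$ and dominated convergence as $R\to\infty$, we may
therefore take $Y=x$ or $Y=\nabla G$. In the latter case the first
term is nonnegative. \QED
\medskip

We apply the lemma to a family of weights $G_\ell$, $\ell>0$, whose
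gradients $Y^\ell$ depend continuously on $\ell$. We require that
\begin{description}
\item{\em (i)} $G_\ell$ satisfies the assumptions of
Lemma~\ref{virial},
\item{\em (ii)} $G_\ell$ is symmetric in the electron coordinates,
\item{\em (iii)} $|Y^\ell_j-x_j|\le\ell$ for every electron $j$.
\end{description}
In case (C) we put $Y^\ell_k=0$ for the nuclei. Given
$0<\ell_0<\ell_1<\infty$, let $g(y):=y|y|^{-3}$ and
\begin{equation}\label{K}
v_i:=\int_{\ell_0}^{\ell_1}Y^\ell_i\,d\ell,\qquad
K_{ij}:=(v_i-v_j)\cdot g(x_i-x_j),\qquad
Q:=\sum_{i<j}q_iq_jK_{ij}\,.
\end{equation}
Since $Q=-(v,\nabla V)$, integration of (\ref{vir}) yields
\begin{equation}\label{Qupper}
\av{Q}\le\frac14\int_{\ell_0}^{\ell_1}\sup\Delta^2G_\ell\;d\ell\,.
\end{equation}
Let $i,j$ be electrons. Monotonicity of $\nabla G_\ell$, applied to
$x$ and to the configuration with $x_i,x_j$ interchanged, shows by
(ii) that $(Y^\ell_i-Y^\ell_j)\cdot(x_i-x_j)\ge0$. By (iii) this
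product is also at least $d_{ij}(d_{ij}-2\ell)$. Integrating the
second bound over $\ell_0\le\ell\le d_{ij}/2$, we find for electron
pairs
\begin{equation}\label{ee}
K_{ij}\ge0\,,\qquad\mbox{and}\qquad K_{ij}\ge\tfrac1{16}
\quad\mbox{if}\quad4\ell_0\le d_{ij}\le2\ell_1\,.
\end{equation}
Let $\NN(x)$ be the number of electron pairs obeying the last
condition, and let $p(r)$ be the probability, in the state $\Psi$,
that some closed ball of radius $r$ contains more than $N/2$
electrons. If there is no such ball, each electron is farther than
$r$ from at least $N/2$ others. Hence
\begin{equation}\label{pairs}
\lim_{\ell_1\to\infty}\av{\NN}\ge\tfrac14N^2\bigl(1-p(4\ell_0)\bigr).
\end{equation}

To estimate $p(r)$ we use two standard tools from the theory of
stability of matter. Let $\delta(y)$ be the distance from $y$ to the
nearest nucleus. Baxter's inequality, see \cite{Ba} or
\cite[Thm.~5.4]{LS}, states that
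\begin{equation}\label{baxter}
V\ge-(2z+1)\sum_{j=1}^N\delta(x_j)^{-1}
\end{equation}
if all the nuclear charges equal $z$. It remains true for charges in
$[0,z]$, because $V$ is affine in each of them and deleting a nucleus
can only increase $\delta$. The Lieb--Thirring inequality
\cite[Chap.~4]{LS} says that the electronic kinetic energy obeys
$T_e-\sum_jW(x_j)\ge-C\int W^{5/2}$ for $W\ge0$. We apply it to the
part of $a/\delta$ where $\delta<b$, bound the rest by $a/b$, and
choose $b=a^{-1}(N/M)^{2/3}$. For any $a>0$ this gives
\begin{equation}\label{LT}
T_e-a\sum_{j=1}^N\delta(x_j)^{-1}\ge-CMa^{5/2}b^{1/2}-\frac{aN}b
\ge-Ca^2M^{2/3}N^{1/3}.
\end{equation}

\begin{lemma}\label{spread}
Let $E=\av{H}$. There is a universal $C_0\ge12$ such that for
$N\ge C_0zM$ and all $r>0$
\begin{equation}\label{p1}
p(r)\le96\,rN^{-2}\bigl(E+Cz^2M^{2/3}N^{1/3}\bigr).
\end{equation}
In case (C) we also have, for every $N\ge4$,
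\begin{equation}\label{p2}
p(r)\le32\,rN^{-2}\bigl(E-U+CZ^2N^{1/3}\bigr).
\end{equation}
\end{lemma}
{\em Proof:} Fix a configuration in which a ball $B$ of radius $r$
contains more than $N/2$ electrons. Add $P=\lfloor N/6z\rfloor$
nuclei of charge $z$, distributed independently and uniformly in $B$;
note that $N/12\le Pz\le N/6$. The potential of a unit charge spread
over $B$ is positive, at most $3/2r$ everywhere, and at least $1/r$
in $B$. The mean change of $V$ is therefore at most
$$
-\frac{Pz}r\Bigl(\frac N2-\frac32zM-\frac34Pz\Bigr)
\le-\frac{N^2}{48r}\,.
$$
The mean inverse distance from a given point to the nearest added
nucleus does not exceed
$\int_0^\infty\min\{1,P(rs)^{-3}\}\,ds=3P^{1/3}/2r$. Averaging
(\ref{baxter}) for the enlarged system, we get
$$
V+3z\sum_{j=1}^N\delta(x_j)^{-1}\ge
\frac{N^2}{r}\Bigl(\frac1{48}-\frac92\Bigl(\frac zN\Bigr)^{2/3}\Bigr)
\ge\frac{N^2}{96r}
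$$
if $C_0$ is large. For all other configurations the left side is
nonnegative by (\ref{baxter}). Together with (\ref{LT}) this proves
(\ref{p1}) in case (C). In case (M) it proves the inequality on
$\R^{3n}$ once the nuclear kinetic energy is dropped. We apply this
to the product of $\Psi$ with a center--of--mass function of
arbitrarily small kinetic energy.

As for (\ref{p2}), the electronic repulsion is at least $N^2/32r$
whenever $B$ exists. The remaining part of $H-U$ is a convex
combination of the operators $T_e-Z\sum_{j\le N}d_{jk}^{-1}$, $k>N$,
each of which is at least $-CZ^2N^{1/3}$ by (\ref{LT}). \QED


\section{Clamped nuclei}

When the nuclei are fixed, we can simply take weights which are
constant in a ball containing all of them. The virial inequality then
shows that most electrons stay near this ball, and Lemma~\ref{spread}
limits their number. We also need the theorem of Froese and Herbst
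\cite{FH}, according to which the electronic Hamiltonian $H-U$ has no
positive eigenvalues.

\begin{proposition}\label{clamped}
Suppose that the nuclei are clamped in a ball of radius $D$. If $H$
has an eigenvalue, then
\begin{equation}\label{clbound}
N\le CZ\bigl(1+DZ^{1/3}\bigr)^{3/5}.
\end{equation}
\end{proposition}
{\em Proof:} Let the ball be centered at the origin and $N\ge4$. Take
a smooth nondecreasing $\chi$ equal to $0$ on $[0,\frac12]$ and to
$1$ on $[1,\infty)$, and put
$$
G_\ell(x)=\sum_{j=1}^N\int_0^{|x_j|}t\,\chi(t/\ell)\,dt\,,\qquad
Y^\ell_j=x_j\,\chi(|x_j|/\ell)\,.
$$
Conditions (i)--(iii) hold, and $\Delta^2G_\ell\le CN\ell^{-2}$ by
scaling. Choose $\ell_0=4D+Z^{-1}$. If $\ell\ge\ell_0$ and
$Y_j^\ell\ne0$, then $\ell\le2|x_j|$, and consequently
$d_{jk}\ge|x_j|/2$ for each nucleus $k$. Thus $|K_{jk}|\le8$, and
(\ref{Qupper})--(\ref{pairs}) give
$$
\tfrac1{64}N^2\bigl(1-p(4\ell_0)\bigr)\le8ZN+CN\ell_0^{-1}\le CZN\,.
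$$
Hence either $N\le CZ$ or $p(4\ell_0)>\frac12$. In the second case
(\ref{p2}) and $E\le U$ imply $N^{5/3}\le C(DZ^2+Z)$. \QED

\begin{remarks}
{\rm (a) The bound involves neither the number of nuclei nor their
minimal distance. It is linear in $Z$ if $D\le Z^{-1/3}$.

(b) If $D\ge Z^{-1}$ we may use (\ref{p1}) in the last step, which
yields
$$
N\le C\Bigl(zM+(DU)^{1/2}+\bigl(Dz^2M^{2/3}\bigr)^{3/5}\Bigr).
$$
For a compact cluster, with nuclei at mutual distances at least one
and $D=O(M^{1/3})$, we have $U\le Cz^2M^{5/3}$. At fixed $z$ the
bound is then linear in $M$.}
\end{remarks}


\section{Main result: moving nuclei}

For moving nuclei there is no ball which is known to contain them, so
the weight has to adapt itself to the configuration. Let $m_*$ be the
smallest nuclear mass and $\bar m$ the arithmetic mean of the nuclear
masses. We set
\begin{equation}\label{Gamma}
\theta:=\max\Bigl\{1,\frac z{m_*}\Bigr\},\qquad
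\Gamma:=\min\Bigl\{1+\frac{\bar m}z,\;\;8^M,\;\;
\frac{\bar m}{m_*}\,(1+\ln M)\Bigr\}.
\end{equation}
Masses are measured in units of the electron mass, so $\theta=1$ for
all real molecules and also for systems of electrons and positrons.

\begin{theorem}\label{main}
There is a universal constant $C$ such that in case (M) the operator
$H$ has no eigenvalue if
\begin{equation}\label{mainbound}
N>C\,\theta^3\,\Gamma\,zM\,.
\end{equation}
In particular, if the nuclei are taken from a fixed finite list of
species, there is no eigenvalue for $N>C'Z$, where $C'$ depends on
the list only.
\end{theorem}
{\em Proof:} Suppose that $\Psi$ is a normalized eigenfunction. Since
$\Gamma\ge1$, we may assume $N\ge C_0\theta zM$. We have
$(x,\nabla V)=-V$, so Lemma~\ref{virial} gives $E=-\av{T}\le0$. By
(\ref{p1}) it follows that
\begin{equation}\label{l0}
p(4\ell_0)\le\tfrac12\qquad\mbox{for}\qquad
\ell_0:=c\,z^{-2}M^{-2/3}N^{5/3}.
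\end{equation}

{\em Step 1: a functional which rewards clustering.} For a set $A$ of
particles write $m_A=\sum_{i\in A}m_i$. Fix a parameter $\rho\ge N$.
Let $\Sigma$ be the set of those $s\in[0,N+M\bar m]$ which lie within
distance $\rho$ of one of the numbers $m_A$, and put
$$
S:=|\Sigma|\ge N\,,\qquad w_A:=\min\{m_A,\rho\}\,,\qquad
\mu:=\min\{m_*,\rho\}\,.
$$
For $\xi\in\R^n$ and $X\in\R^{3n}$ define
\begin{align*}
\tau_s(\xi)&:=\max\Bigl\{\sum_it_i\xi_i:\;0\le t_i\le m_i,\;
\sum_it_i=s\Bigr\},\\
J(X)&:=\frac1S\int_\Sigma ds\int_{|\omega|=1}d\omega\;
\tau_s(\omega\cdot X_1,\dots,\omega\cdot X_n)\,,
\end{align*}
where $d\omega$ is the uniform probability measure on the unit
sphere. The maximum is attained by filling the $t_i$ in the order of
decreasing $\xi_i$, and it is concave in $s$. The function $J$ is
convex, symmetric in the electrons, and Lipschitz in $X_i$ with the
constant $m_i$. It is also translation invariant, since a common
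shift by $a$ adds $s\,\omega\cdot a$ to the integrand.

Let $P_AX$ be obtained from $X$ by replacing each $X_i$, $i\in A$,
with $X_A:=m_A^{-1}\sum_{i\in A}m_iX_i$. We claim that
\begin{equation}\label{gain}
J(X)-J(P_AX)\ge\frac{w_A}{16S}\sum_{i\in A}m_i|X_i-X_A|\,.
\end{equation}
Use the same notation for scalars and put
$h(s)=\tau_s(\xi)-\tau_s(P_A\xi)$. Redistributing the $t_i$,
$i\in A$, in proportion to the masses preserves the constraints,
which shows that $h\ge0$. Let $b$ be the total mass of the particles
$i\notin A$ with $\xi_i>\xi_A$. On the interval $I=[b,b+m_A]$ the
function $\tau_s(P_A\xi)$ is affine in $s$, so $h$ is concave there.
The mass $s_0$ of the set $\{i:\xi_i>\xi_A\}$ belongs to $I$, and
$$
h(s_0)=\sum_{i\in A}m_i(\xi_i-\xi_A)_+
=\frac12\sum_{i\in A}m_i|\xi_i-\xi_A|\,.
$$
Hence $h\ge h(s_0)/2$ on $\frac12(s_0+I)$. This interval has length
$m_A/2$ and contains $s_0$, so its intersection with $\Sigma$ has
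measure at least $w_A/2$. Integrating over $s$ and using
$\int|\omega\cdot y|\,d\omega=|y|/2$, we obtain (\ref{gain}).

\medskip
{\em Step 2: the clustering map.} For $x\in\R^{3n}$ and $\ell>0$ let
\begin{equation}\label{F}
F_\ell(x):=\max_X\Bigl\{(x,X)-\tfrac12\|X\|^2-\ell J(X)\Bigr\},
\end{equation}
and denote the unique maximizer by $X=X(x)$. This is the proximal map
of $\ell J$. By Moreau's theorem \cite{Mo}, $F_\ell$ is convex,
$\nabla F_\ell=X$, and $X$ is Lipschitz with constant one. In
particular, $0\le\Hess F_\ell\le1$ almost everywhere. The maximizer
is characterized by
$$
(x-X,X'-X)\le\ell\bigl(J(X')-J(X)\bigr)\qquad\mbox{for all }X'.
$$
Varying a single component, we get
\begin{equation}\label{X1}
|X_i-x_i|\le\ell\,.
\end{equation}
Taking instead $X'=P_AX$ and using (\ref{gain}), we find for any
$a\in\R^3$
$$
\sum_{i\in A}m_i|X_i-X_A|^2+\frac{\ell w_A}{16S}\sum_{i\in A}
m_i|X_i-X_A|\le\sum_{i\in A}m_i\,(x_i-a)\cdot(X_i-X_A)\,.
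$$
This has two consequences. For $A=\{i,j\}$ it gives
\begin{equation}\label{X2}
|X_i-X_j|^2\le(X_i-X_j)\cdot(x_i-x_j)\,,
\end{equation}
and for a general $A$ it shows that a tight group collapses to a
point:
\begin{equation}\label{X3}
\max_{i\in A}|x_i-a|\le\frac{\ell w_A}{16S}\quad\Longrightarrow\quad
X_i=X_A\;\mbox{ for all }i\in A\,.
\end{equation}

{\em Step 3: smoothing.} Let $u_0(y)=\exp(-1/(1-|y|^2))$ in the unit
ball of $\R^3$ and $u_0=0$ outside it. Put
$$
\eps:=\frac{\ell\mu}{32S}\,,\qquad
u(y):=\mathrm{const}\prod_{i=1}^nu_0(y_i/\eps)\,,\qquad
G_\ell:=F_\ell*u^2,
$$
with the normalization $\int u^2=1$. Then $Y^\ell=X*u^2$. As $u$ is
even, (\ref{X1}) implies $|Y^\ell_i-x_i|\le\ell$, and all derivatives
of $Y^\ell-x=(X-x)*u^2$ are bounded. Continuity in $\ell$ follows
from $Y^\ell(x)=\ell Y^1(x/\ell)$. If $\Pi$ is the orthogonal
projection onto $\XX$, translation invariance of $J$ gives
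$G_\ell(x)=G_\ell(\Pi x)+\frac12\|x-\Pi x\|^2$. The restriction to
$\XX$ thus changes neither $\nabla G_\ell$ nor $\Delta^2G_\ell$, and
it satisfies (i)--(iii).

The function $\ln u$ is concave where $u>0$, and therefore
$$
\Hess u^2=4\nabla u\otimes\nabla u+2u^2\Hess\ln u
\le4\nabla u\otimes\nabla u\,.
$$
We put two derivatives on each factor of the convolution and use
$0\le\Hess F_\ell\le1$ to obtain
\begin{equation}\label{bilap}
\Delta^2G_\ell(x)=\int\tr\bigl[\Hess F_\ell(x-y)\Hess u^2(y)\bigr]dy
\le4\int\|\nabla u\|^2=\frac C{\eps^2}\sum_{i=1}^n\frac1{m_i}\,.
\end{equation}
The last sum is at most $N+\theta M\le2N$. In view of (\ref{Qupper})
and (\ref{l0}),
\begin{equation}\label{Qup}
\av{Q}\le\frac{CNS^2}{\mu^2\ell_0}
\le C\Bigl(\frac{Sz}\mu\Bigr)^2\Bigl(\frac MN\Bigr)^{2/3}.
\end{equation}

{\em Step 4: bounds on the kernel.} Fix a configuration of distinct
points. Let $B$ be a closed ball of radius $r$ which contains a
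nucleus. We identify it with the set of particles in it, so that
$w_B\ge\mu$. The convolution shifts each particle by at most
$\eps\le\ell w_B/32S$, and (\ref{X3}) gives
\begin{equation}\label{fuse}
Y_i^\ell=Y_j^\ell\qquad\mbox{for }i,j\in B\mbox{ and }
\ell\ge32Sr/w_B\,.
\end{equation}
Moreover, $|Y^\ell_i-Y^\ell_j|\le3d_{ij}$ for all $i,j,\ell$. For two
electrons this follows from the symmetry and the Lipschitz continuity
of $Y^\ell$. If one of the particles is a nucleus and
$\eps\ge d_{ij}$, the difference vanishes by (\ref{fuse}) with
$r=d_{ij}$. If $\eps<d_{ij}$, it is at most $d_{ij}+2\eps$ by
(\ref{X2}). Integration over $\ell$ now yields
\begin{equation}\label{lip}
|v_i-v_j|\le\frac{96Sr}{w_B}\,d_{ij}\qquad\mbox{for }i,j\in B\,.
\end{equation}

For two nuclei $k,l$ the smoothing may make $K_{kl}$ slightly
negative. By (\ref{X2}) at a shifted configuration, the difference
$\eta=X_k(x-y)-X_l(x-y)$ satisfies
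$\eta\cdot(x_k-x_l)\ge|\eta|^2-2\eps|\eta|\ge-\eps^2$. Let $B$ be
the ball of radius $d_{kl}$ about $x_k$. Then by (\ref{fuse})
$$
K_{kl}\ge-d_{kl}^{-3}\int_0^{32Sd_{kl}/w_B}\eps^2\,d\ell
\ge-11\,S\mu^2w_B^{-3}.
$$
If $l$ is the $\nu$--th nearest nucleus to $k$, then
$w_B\ge\min\{\nu m_*,\rho\}$, and hence
$\mu^2w_B^{-3}\le\nu^{-3}m_*^{-1}+\rho^{-1}$. Thus the negative parts
obey
\begin{equation}\label{nn}
\sum_{l>N,\;l\ne k}q_l\,(K_{kl})_-\le
CS\Bigl(\frac z{m_*}+\frac Z\rho\Bigr)\le C\theta S\,.
\end{equation}

{\em Step 5: removal of dipoles.} We are going to prove the pointwise
bound
\begin{equation}\label{Qlow}
Q\ge\tfrac1{16}\,\NN-C\theta SZ\,.
\end{equation}
Keep the numbers $K_{ij}$ fixed and regard $Q=Q(q)$ as a function of
the charges. Among the pairs with $q_j<0<q_k$ choose one with the
smallest distance $t=d_{jk}$. Put $\gamma=\min\{|q_j|,q_k\}$ and pass
to the charges $q'_j=q_j+\gamma$, $q'_k=q_k-\gamma$, the others being
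unchanged. We repeat this until no positive charge is left. No charge
changes sign or grows in modulus, each step annihilates at least one
of them, and the values of $\gamma$ add up to $Z$. In a single step,
\begin{equation}\label{step}
\frac{Q(q)-Q(q')}\gamma\ge\sum_{i\ne j,k}q_i(K_{ik}-K_{ij})
-(|q_j|+q_k)\,|K_{jk}|\,.
\end{equation}
Let $B_\nu$, $\nu\ge1$, be the closed ball of radius $2^\nu t$ about
$x_k$. Since $|q_i|\le\theta m_i$ and $N+Z\le2\rho$, we have
\begin{equation}\label{charge}
\sum_{i\in B_\nu}|q_i|\le2\theta\,w_{B_\nu}\,.
\end{equation}

Consider first the last term of (\ref{step}) and the terms with
$i\in B_1$. Those which couple like charges are nonnegative by
(\ref{ee}) in the case of electrons, and they sum to at least
$-C\theta S$ by (\ref{nn}) in the case of nuclei. Opposite charges
are at distance at least $t$ by the choice of the pair, so
(\ref{lip}) bounds their kernel in modulus by $192S/w_{B_1}$. By
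(\ref{charge}) they also contribute at least $-C\theta S$.

Next let $i\in B_\nu\setminus B_{\nu-1}$ with $\nu\ge2$, and put
$r=2^\nu t$. We write
$$
K_{ik}-K_{ij}=(v_j-v_k)\cdot g(x_i-x_j)
+(v_i-v_k)\cdot\bigl(g(x_i-x_k)-g(x_i-x_j)\bigr).
$$
The segment joining $x_j$ and $x_k$ is at distance at least $r/4$
from $x_i$, so (\ref{lip}) gives
$$
|K_{ik}-K_{ij}|\le\frac{CSr}{w_{B_\nu}}
\Bigl(\frac t{r^2}+r\,\frac t{r^3}\Bigr)
\le\frac{CS\,2^{-\nu}}{w_{B_\nu}}\,.
$$
Summing over $i$ and $\nu$ with the help of (\ref{charge}), we
conclude that $Q(q)\ge Q(q')-C\theta S\gamma$.

At the end only electrons are left. Their charges are $-(1-a_j)$,
where $0\le a_j\le1$ and $\sum_ja_j=Z$. Using (\ref{ee}) and
$(1-a_i)(1-a_j)\ge1-a_i-a_j$, we see that the final value of $Q$ is
at least $(\NN-NZ)/16$. As $S\ge N$, this proves (\ref{Qlow}).

\medskip
{\em Step 6: the choice of $\rho$.} We take the expectation of
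(\ref{Qlow}), let $\ell_1\to\infty$, and use (\ref{pairs}),
(\ref{l0}) and (\ref{Qup}). Since $z/\mu\le\theta$, the result in
terms of $\kappa:=S/N\ge1$ is
$$
1\le C\theta\kappa\,\frac ZN+C\theta^2\kappa^2
\Bigl(\frac MN\Bigr)^{2/3},
$$
and therefore
\begin{equation}\label{kappa}
N\le C\theta^3\kappa^3zM\,.
\end{equation}
Choose $\rho=N$. Each $m_A$ is the sum of one of at most $2^M$
nuclear contributions and of a number in $[0,N]$. Hence $\Sigma$ is
covered by $2^M$ intervals of length $3N$, and (\ref{kappa}) gives
$N\le C\theta^38^MzM$. If $N\ge M\bar m$, we even have $\kappa\le2$,
so $N\le C\theta^3zM$ and the proof is complete.

Suppose then that $N<M\bar m$. The first bound contained in
(\ref{Gamma}) now holds trivially, and only the third one remains.
Choose $\rho=N+M\bar m$, so that $S=\rho\le2M\bar m$, $\mu=m_*$ and
$w_A=m_A$. Let $i$ be any particle and $k\ne i$ the $\nu$--th nearest
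nucleus to it. Applying (\ref{lip}) to the ball of radius $d_{ik}$
about $x_i$, we get $|K_{ik}|\le96S/(\nu m_*)$. Summation over $k$
and $i$ yields
\begin{equation}\label{Qlog}
Q\ge\tfrac1{16}\,\NN-CN\,\frac{Sz}{m_*}\,(1+\ln M)\,.
\end{equation}
Using this in place of (\ref{Qlow}), we obtain
$N^2\le CNL(1+\ln M)+CL^2$ with $L=zM\bar m/m_*$. Thus
$N\le CL(1+\ln M)$.

Finally, for a finite list of species the quantities $\theta$,
$\bar m/z$ and $zM/Z$ are bounded independently of $M$, which gives
the last assertion. \QED

\begin{remarks}
{\rm (a) If $\Sigma$ is the whole interval, $J$ is a multiple of
$\sum_{i<j}m_im_j|X_i-X_j|$, and $X(x)$ is the sum--of--norms
clustering of Refs.~\cite{Pe,Ho,LOL}. Collapse criteria of the type
(\ref{X3}) are known in that setting \cite{Pa,DM}. A smaller set
$\Sigma$ is needed to get a bound which is uniform in large and
widely different masses.

(b) Grouping nearby opposite charges into neutral units is familiar
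from the theory of Coulomb gases \cite{FS}. The summation over the
balls $B_\nu$ is the usual one for Calder\'on--Zygmund kernels.}
\end{remarks}

The estimate (\ref{Qlog}) survives the limit of infinite nuclear
masses. This removes the dependence on the geometry from
Proposition~\ref{clamped} when the nuclei are in equilibrium.

\begin{proposition}\label{equil}
Suppose that in case (C) there is an eigenfunction of $H$ in which
the mean force on each nucleus vanishes, $\av{\nabla_kV}=0$ for
$k>N$. Then $N\le CzM(1+\ln M)$.
\end{proposition}
{\em Proof:} We may assume $N\ge C_0zM$. By Lemma~\ref{virial} and
the hypothesis,
$2\av{T}=\av{\sum_{i=1}^nx_i\cdot\nabla_iV}=-\av{V}$, so (\ref{l0})
holds again. Give all the nuclei an auxiliary mass $m\ge z$, and
construct $G_\ell$ on $\R^{3n}$ as above with $\rho=S=N+Mm$. As a
function of the electron coordinates it satisfies (i)--(iii), and the
proof of (\ref{bilap}) bounds its bi--Laplacian in these coordinates
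by $CN\eps^{-2}$. Lemma~\ref{virial} thus gives
$$
-\sum_{j=1}^N\av{Y_j^\ell\cdot\nabla_jV}\le CN\eps^{-2}.
$$
Let $x^0$ be the configuration with the same nuclear positions and
all the electrons at the origin. For $k>N$ the bound
$|Y^\ell_k-x_k|\le\ell$ and the Lipschitz continuity of $Y^\ell$
imply
$$
|Y^\ell_k(x)-Y^\ell_k(x^0)|\le
\min\Bigl\{2\ell,\;m^{-1/2}\Bigl(\sum_{j\le N}|x_j|^2\Bigr)^{1/2}
\Bigr\}.
$$
By the hypothesis and dominated convergence,
$\av{Y^\ell_k\cdot\nabla_kV}\to0$ as $m\to\infty$, uniformly for
$\ell\le\ell_1$. Consequently (\ref{Qup}) holds up to a term $o(1)$
for the sum $Q$ formed with all $n$ components of $Y^\ell$. We
combine it with (\ref{Qlog}), let $m\to\infty$, so that $S/m\to M$,
and then let $\ell_1\to\infty$. The result is
$N^2\le CNzM(1+\ln M)+Cz^2M^2$. \QED


\section{Conclusions}

We have shown that a sufficiently negative molecular ion has no
stationary state at any energy, whether its nuclei move or not. The
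three expressions in (\ref{Gamma}) serve different purposes. The
first gives a linear bound for arbitrarily large systems made of
given nuclei. The second gives $N\le C_MZ$ uniformly in all nuclear
masses not smaller than $z$. In particular, it gives $N\le CZ$ with a
universal constant for atoms and diatomic molecules, which for atoms
is the right order by Zhislin's theorem. The third shows that for
identical nuclei one can have uniformity in both their number and
their mass at the price of a logarithm.

The roles of the two signs of charge can be interchanged. Taking
protons as the $N$ identical fermions and electrons as the
``nuclei'', we infer from Theorem~\ref{main} that the number of
protons in any eigenstate of a hydrogen cluster is at most a fixed
multiple of the number of electrons.

Several questions remain. Our constants are large, and for a single
fixed nucleus the bound of Ref.~\cite{LL} is much better. We do not
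know whether $\Gamma$ can be replaced by a universal constant, nor
whether $D$ can be removed from (\ref{clbound}) for nuclei which are
not in equilibrium. Finally, it is conjectured for atoms that all
eigenvalues disappear already for $N>Z+C$ \cite{Na}. A molecular
bound of this precision would require information on screening in
excited states which the present method does not provide.


\end{document}
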